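\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pu}{\mathbb{P}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Mor}{\mathbf{Hom}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dm}{\noindent\textsc{Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\begin{document}

\centerline{\large\bf RATIONAL CURVES ON SCHUBERT VARIETIES}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

A quadratic cone in $\mathbb{P}^3$ is a Schubert variety of the three-dimensional quadric, and every curve of odd degree on it passes through the vertex. The plane blown up at a point is a Schubert variety of $SL_3/B$, and its exceptional curve cannot be moved into the open cell. Neither phenomenon occurs on a minuscule Schubert variety $X$. There, N.~Perrin \cite{P2} proved that the irreducible components of the scheme $\Mor_d(\pu,X)$ of morphisms of class $d$ are indexed by the set $\mathfrak{ne}(d)$ of effective classes on the smooth locus lying over $d$.

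In this text we study this scheme for an arbitrary Schubert variety. Let $G$ be a simply connected complex semisimple group, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and any parabolic subgroup. Let $\Phi$ be the root system, $\Phi_P$ that of the Levi subgroup of $P$, and $W^P$ the set of minimal representatives of $W/W_P$. For $w\in W^P$, the Schubert variety $X(w)$ is the closure of the cell $\Omega(w)=BwP/P$. A component of $\Mor_d(\pu,X(w))$, always taken with its reduced structure, is called \emph{dominant} if its general element meets $\Omega(w)$.

Set
$$I(w)=\{\alpha\in\Phi^+ : w\alpha<0\},\qquad R(w)=I(w)\cup\Phi_P^-.$$
We call $\alpha\in I(w)$ \emph{essential} if there is no relation $\alpha^\vee=\beta^\vee+\gamma^\vee$ with $\beta,\gamma\in R(w)$. The set $E(w)$ of essential roots contains the set
$$\Div(w)=\{\alpha\in I(w) : ws_\alpha\in W^P,\ \ell(ws_\alpha)=\ell(w)-1\}$$
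indexing the Schubert divisors of $X(w)$, with equality if $G$ is simply laced (lemma \ref{div}). A coroot $\alpha^\vee$ has a height $\hgt(\alpha^\vee)$ and a class $[\alpha^\vee]$ in $A_1(G/P)=\mathbb{Z}\Phi^\vee/\mathbb{Z}\Phi_P^\vee$. For $d\in A_1(G/P)$ put
$$K_d(w)=\Big\{\kappa:E(w)\to\N\ :\ \sum_\alpha\kappa(\alpha)[\alpha^\vee]=d\Big\}.$$

\begin{theo}\label{main}
For every Schubert variety $X(w)\subset G/P$ and every $d$, the dominant components of $\Mor_d(\pu,X(w))$ are indexed by $K_d(w)$. The component $M(w,\kappa)$ is a rational variety of dimension
$$\ell(w)+\sum_{\alpha\in E(w)}\kappa(\alpha)\big(1+\hgt(\alpha^\vee)\big).$$
Its general element maps into the smooth locus of $X(w)$ if and only if $\kappa$ is supported on $\Div(w)$. In that case the scheme of morphisms is generically smooth along $M(w,\kappa)$.
\end{theo}

The other components come from smaller Schubert varieties.

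\begin{theo}\label{all}
{\rm (i)} Every component of $\Mor_d(\pu,X(w))$ is $M(v,\kappa)$ for a unique $v\leq w$ in $W^P$ and a unique $\kappa\in K_d(v)$. In particular, the dimension of this scheme and its components of maximal dimension are found by maximising the above formula over these pairs.

{\rm (ii)} If a simple reflection $s$ satisfies $v<sv\leq w$ in $W^P$, then $M(v,\kappa)$ is not a component. If $G/P$ is minuscule or cominuscule, the components are exactly the $M(w,\kappa)$ with $\kappa\in K_d(w)$.

{\rm (iii)} If $G$ is simply laced and $X(v)$ is a divisor of $X(w)$, then $M(v,\kappa)$ is a component if and only if
$$\sum_{\beta\in E(v),\ \beta\notin I(w)}\kappa(\beta)\ >\sum_{\beta\in E(v),\ \beta\in I(w)\setminus E(w)}\kappa(\beta).$$
\end{theo}

In the minuscule case one may assume $G$ simply laced. The $\kappa(\alpha)$ are then the intersection numbers with the Schubert divisors, so that $K_d(w)=\mathfrak{ne}(d)$ and we recover the theorem of \cite{P2}.

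The paper is organised as follows. The first paragraph contains two lemmas on roots. In the second we recall the Bott-Samelson resolution $\Xt$ and define the contacts of a curve with its boundary. In the third we prove that the curves of a given class on $\Xt$ meeting the open cell form an irreducible rational variety. In the fourth we show how a contact can be split by a deformation in $X(w)$. The theorems are proved in the last paragraph.

The key point is this splitting. In \cite{P2} a contact is removed by attaching a contracted curve and smoothing the union, using a positivity property of minuscule weights. Here we use the action of a unipotent group to make the problem local on $\pu$. This reduces it to comparing two irreducible families whose dimensions differ by one. A computation in rank two shows that the smaller family meets the closure of the larger. The intersection is cut out by one equation, so it is the whole smaller family.

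\begin{rema}\rm
(i) For $G/P$ itself, irreducibility is due to Thomsen \cite{Th}, Kim and Pandharipande \cite{KP} and Perrin \cite{P1}, and rationality to \cite{KP}. Components made of curves through a singular point were found by Perrin on cones over homogeneous varieties \cite{P3}.

(ii) Brion and Kannan \cite{BKa} study lines on Schubert varieties and minimal curves on their resolutions. They ask for a combinatorial parametrisation of the families of lines, and which families contain a line of smooth points. Theorem \ref{main} answers both questions for covering families.

(iii) The construction of paragraph \ref{germs} is a version of the factorisation of the spaces of based maps of Finkelberg and Mirkovi\'c \cite{FM}, and our contact vectors play the role of the Lusztig data of \cite{Ka}. The use of a torus action to prove irreducibility and rationality comes from \cite{KP}.

(iv) We do not decide in general which $M(v,\kappa)$ with $v<w$ are components, beyond the cases of theorem \ref{all}. Proposition \ref{kron} shows that in higher codimension this question contains the problem of the existence of morphisms between general representations of wild Kronecker quivers, of the kind studied by Schofield \cite{Sc}.
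\end{rema}

\section{Preliminary}

Let $w\in W$ and fix a reduced word $w=s_1\cdots s_n$, where $s_i$ is the reflection in a simple root $a_i$. The elements of $I(w)$ are the roots
$$\alpha_i=s_n\cdots s_{i+1}(a_i),\qquad 1\leq i\leq n.$$
A root which is a nonnegative combination of elements of $I(w)$ belongs to $I(w)$.

\begin{lemm}\label{roots}
{\rm (i)} If $k<j$ and $\alpha_k^\vee+\alpha_j^\vee$ is a positive multiple of $\alpha_i^\vee$, then $k<i<j$.

{\rm (ii)} Suppose that $\alpha^\vee=\beta_1^\vee+\cdots+\beta_r^\vee$ with $r\geq2$ and all these roots in $I(w)$. After reordering, $\beta_2^\vee+\cdots+\beta_r^\vee$ is the coroot of an element of $I(w)$.
\end{lemm}

\dm (i) The root $s_{l+1}\cdots s_n(\alpha_m)$ is negative exactly when $m>l$. Taking $l=k-1$ and $l=j$ gives $k\leq i\leq j$. Equality is impossible because $\alpha_k$ and $\alpha_j$ are not proportional.

(ii) Some $\beta_j^\vee$, say $\beta_1^\vee$, has positive scalar product with $\alpha^\vee$. It has smaller height, so $\alpha^\vee-\beta_1^\vee$ is a coroot. The corresponding root is a nonnegative combination of elements of $I(w)$.\fin

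Now let $w\in W^P$. Let $w_P$ be the longest element of $W_P$ and put $\hat w=ww_P$. The Schubert variety $X(\hat w)\subset G/B$ is the inverse image of $X(w)\subset G/P$. Extend the word of $w$ by a reduced word $s_{n+1}\cdots s_N$ of $w_P$. The associated roots $\hat\alpha_i$ are the $w_P\alpha_i$ for $i\leq n$, followed by the elements of $\Phi_P^+$. Hence
\begin{equation}\label{hat}
I(\hat w)=w_PR(w).
\end{equation}
For $i\leq n$ it follows that $\alpha_i\in E(w)$ if and only if $\hat\alpha_i\in E(\hat w)$, the latter set being defined with respect to $B$. Since $\hat ws_{\hat\alpha_i}=ws_{\alpha_i}w_P$, the same equivalence holds for $\Div$.

The next lemma is known (see \cite{En} and \cite[\S3]{LRY}); we include the short proof.

\begin{lemm}\label{div}
We have $\Div(w)\subset E(w)$, with equality if $G$ is simply laced.
\end{lemm}

\dm We may assume $P=B$. Put $\alpha=\alpha_i$. The roots associated with the word in which $s_i$ is deleted are the $s_\alpha\alpha_k$ for $k<i$ and the $\alpha_k$ for $k>i$. Thus $\alpha\notin\Div(w)$ if and only if $s_\alpha\alpha_k<0$ for some $k<i$.

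Suppose that $\alpha^\vee=\beta^\vee+\gamma^\vee$ with $\beta,\gamma\in I(w)$. We may assume $c=\langle\alpha,\beta^\vee\rangle\geq1$. The root $\beta'=-s_\alpha\beta$ has coroot $\gamma^\vee+(c-1)\alpha^\vee$, so it lies in $I(w)$. By lemma \ref{roots}(i), one of $\beta,\beta'$ has index less than $i$, and $s_\alpha$ makes both negative. Hence $\alpha\notin\Div(w)$.

Conversely, suppose that $s_\alpha\alpha_k<0$ with $k<i$. We have $s_{i+1}\cdots s_n(s_\alpha\alpha_k)=s_{i-1}\cdots s_{k+1}(a_k)>0$, so $-s_\alpha\alpha_k=\alpha_j$ for some $j>i$. Then $\alpha_k^\vee+\alpha_j^\vee=\langle\alpha,\alpha_k^\vee\rangle\alpha^\vee$, and the coefficient is $1$ in the simply laced case.\fin

\section{The Bott-Samelson resolutions}

\subsection{Construction}

Let $w=s_1\cdots s_n\in W^P$ and $P_i=B\cup Bs_iB$. The Bott-Samelson resolution is
$$\pi:\Xt=P_1\times^B\cdots\times^BP_n/B\longrightarrow X(w),\qquad [p_1,\dots,p_n]\mapsto p_1\cdots p_nP.$$
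It factors through $G/B$. Let $D_i$ be the divisor defined by $p_i\in B$, and $D=\sum D_i$. We use the following classical facts (see \cite{De} and \cite[Chapters 2 and 3]{BKu}).

The divisor $D$ is $B$-stable with simple normal crossings, its components form a basis of $\mathrm{Pic}(\Xt)$, and $\Xt\setminus D=\pi^{-1}(\Omega(w))$ maps isomorphically onto $\Omega(w)$. For a dominant weight $\lambda$, let $L_\lambda$ be the corresponding globally generated line bundle on $G/B$, and $\sigma_\lambda$ its $T$-eigensection which is nonzero at $wB$. On $\Xt$ we have
\begin{equation}\label{chev}
\mathrm{div}(\sigma_\lambda)=\sum_i\langle\lambda,\alpha_i^\vee\rangle D_i,\qquad
-K_{\Xt}=D+L_\rho=\sum_i\big(1+\hgt(\alpha_i^\vee)\big)D_i.
\end{equation}
Schubert varieties are normal and their intersections are reduced. The image $\pi(D_i)$ is a divisor exactly when $\alpha_i\in\Div(w)$, and it is then $X(ws_{\alpha_i})$.

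Let $U\subset B$ be the product of the root subgroups $U_{-w\alpha}$ for $\alpha\in I(w)$. This unipotent group acts simply transitively on $\Omega(w)$. We identify $U$, $\Omega(w)$ and $\Xt\setminus D$, the unit corresponding to $wP$.

\subsection{Contacts}

A holomorphic map $g$ from a connected Riemann surface to $X(w)$ which meets $\Omega(w)$ has a unique lift $\tilde g$ to $\Xt$. Its \emph{boundary points} are the points not sent into $\Omega(w)$. Its \emph{contact} at $p$ is the vector $(\mathrm{ord}_p\,\tilde g^*D_i)_i\in\N^n$. We write $e_1,\dots,e_n$ for the basis of $\N^n$.

A \emph{germ} at $p$ is such a map on a small disc centred at $p$, with no boundary point other than $p$. A \emph{deformation} of it is a holomorphic map $(t,z)\mapsto g_z(t)\in X(w)$, defined near $(p,0)$, with $g_0=g$. For small $z$, the map $g_z$ sends a fixed small circle around $p$ into $\Omega(w)$. The sum of its contacts inside the circle is its \emph{total contact}.

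Let $\Mor^\circ_d\subset\Mor_d(\pu,X(w))$ be the open set of morphisms meeting $\Omega(w)$. The \emph{type} $m\in\N^n$ of such a morphism is the sum of all its contacts. By (\ref{chev}) we have $d=\sum m_i[\alpha_i^\vee]$, so only finitely many types occur in each class $d$.

\section{The scheme of morphisms for $\Xt$}

For $m\in\N^n$, let $H(m)$ be the open subscheme of $\Mor(\pu,\Xt)$ of morphisms $f$ meeting $\Xt\setminus D$ with $\deg f^*D_i=m_i$ for all $i$. Composition with $\pi$ maps it bijectively onto the constructible set of curves of type $m$ in $X(w)$, which we also denote by $H(m)$. We call $f$ \emph{simple} if $f^*D$ is reduced and does not contain $\infty$, and \emph{based} if $f(\infty)=1\in U$. Let $H_*(m)$ be the subscheme of based curves. The open subset of $H(m)$ where $f(\infty)\in U$ is $U\times H_*(m)$.

\subsection{Smoothness}

\begin{prop}\label{smooth}
Every $f\in H(m)$ is free. The scheme $H(m)$ is smooth of pure dimension $n+\sum m_i(1+\hgt(\alpha_i^\vee))$, and the simple curves are dense in it.
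\end{prop}

\dm The Lie algebra of $U$ gives sections of $T_{\Xt}(-\log D)\subset T_{\Xt}$ which generate both sheaves outside $D$. A vector bundle on $\pu$ which is generically generated by its sections is globally generated. So the pull-backs of both sheaves by $f$ are globally generated and have no $H^1$. With (\ref{chev}), this gives the first assertions.

The exact sequence
$$0\to f^*T_{\Xt}(-\log D)\to f^*T_{\Xt}\to\bigoplus_if^*\oo_{D_i}(D_i)\to0$$
now shows that the morphism $H(m)\to\prod_i\mathrm{Sym}^{m_i}\pu$, $f\mapsto(f^*D_i)_i$, has surjective differential. It is therefore open, and the simple curves are the inverse image of a dense open set.\fin

\subsection{From germs to curves}\label{germs}

\begin{lemm}\label{compl}
Let $V\subset\C$ be a finite disjoint union of open discs, and let $K$ be the union of one smaller closed concentric disc in each. Let $S$ be a complex manifold and $g:V\times S\to X(w)$ a holomorphic map sending $(V\setminus K)\times S$ into $U$. There is a unique holomorphic map $F:\pu\times S\to X(w)$ such that
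\begin{itemize}
\item $F$ sends $(\pu\setminus K)\times S$ into $U$ and $\{\infty\}\times S$ to $1$;
\item $F=h\cdot g$ on $V\times S$ for some holomorphic map $h:V\times S\to U$.
\end{itemize}
\end{lemm}

\dm We need holomorphic maps $F:(\pu\setminus K)\times S\to U$ and $h:V\times S\to U$, with $F=1$ at $\infty$ and $F=hg$ on the overlap. We solve this problem for every unipotent group, by induction on its dimension.

For the additive group, it is the decomposition of $g$ given by Cauchy's integral formula. In general choose a central subgroup $Z\simeq\C$ and a section, as varieties, of $U\to U/Z$ preserving $1$. Solve the problem in $U/Z$ and lift the solution to maps $F',h'$. Then $h'gF'^{-1}$ takes values in $Z$. If $F'',h''$ solve the problem for this map, then $F''F'$ and $h''h'$ solve it for $g$.

Given two solutions, $F_1F_2^{-1}$ and $h_1h_2^{-1}$ glue to a map $\pu\times S\to U$. It is constant along $\pu$, hence equal to $1$.\fin

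We call $F$ the \emph{completion} of $g$. As $U$ preserves each $D_i$, it has the same contacts as $g$ on $V$, and it has no other boundary point. By uniqueness, a based curve is the completion of the collection of its germs at its boundary points.

\subsection{Irreducibility}

\begin{lemm}\label{elem}
The variety $H_*(e_i)$ is nonempty, irreducible and rational.
\end{lemm}

\dm A curve $f\in H_*(e_i)$ misses $D_l$ for $l\neq i$. Its projection to the Bott-Samelson variety of $s_1\cdots s_{i-1}$ lies in the affine open cell, so it is constant. Put $y=s_{i+1}\cdots s_n$. We may thus view $f$ as a curve in
$$Y=P_i\times^B(ByB/B)$$
which sends $\infty$ to $[s_i,yB]$ and has degree one over $P_i/B$. Hence $H_*(e_i)\simeq\mathrm{Aut}(\pu,\infty)\times\Sigma$, where $\Sigma$ parametrises the sections of $Y\to P_i/B$ through $[s_i,yB]$. By proposition \ref{smooth}, $\Sigma$ is smooth.

Let $\xi$ be a cocharacter of $T$ which vanishes on $a_i$ and is positive on the other simple roots. It is central in the Levi subgroup $G_i$ of $P_i$, and acts on $Y$ by $[l,x]\mapsto[l,\xi(z)x]$ for $l\in G_i$. Since $s_iy>y$, the root $a_i$ is not a weight of the cell $ByB/B$. So $\xi$ has positive weights on this cell, and $B\cap G_i$ fixes $yB$. Consequently $l\mapsto[l,yB]$ defines a point of $\Sigma$, to which every point of $\Sigma$ tends as $z\to0$. A smooth variety contracted to a point by $\C^*$ is an affine space \cite{BB}.\fin

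\begin{prop}\label{irred}
For every $m\in\N^n$, the variety $H(m)$ is nonempty, irreducible and rational.
\end{prop}

\dm Let $A\subset\prod_iH_*(e_i)^{m_i}$ be the dense open set of tuples $(f_j)$ whose boundary points $p_j\in\C$ are distinct. Completing the collection of the germs of the $f_j$ at the $p_j$ gives a simple based curve $F$ of type $m$.

This defines a morphism $A\to H_*(m)$. Indeed, the coordinates of $f_j$ in $U$ are polynomials in $(t-p_j)^{-1}$. For such data, each application of Cauchy's formula in lemma \ref{compl} takes polar parts of rational functions at the $p_j$. So the coordinates of $F$ are polynomials in the $(t-p_j)^{-1}$ with coefficients regular on $A$, and $Ff_j^{-1}$ is regular along $t=p_j$.

Conversely, a simple based curve comes from a unique tuple up to order, namely the completions of its individual germs. We obtain a bijective morphism from $U\times(A/\prod_i\mathfrak{S}_{m_i})$ onto the dense open set of simple curves. Thus $H(m)$ is irreducible and birational to $U\times\prod_i\mathrm{Sym}^{m_i}H_*(e_i)$. Finally, symmetric powers of a rational variety are rational \cite{Ma}.\fin

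\section{Splitting a contact}

In this paragraph $P=B$. We begin with an extreme case.

\begin{lemm}\label{extreme}
Suppose that $\alpha_i^\vee=\alpha_1^\vee+\alpha_n^\vee$, and that this is the only expression of $\alpha_i^\vee$ as a sum of the coroots of two elements of $I(w)$. Then, in $\Mor(\pu,X(w))$, the set $H(e_i)$ lies in the closure of $H(e_1+e_n)$.
\end{lemm}

\dm Write $\alpha=\alpha_i$, $\beta=\alpha_1$ and $\gamma=\alpha_n$. By lemma \ref{roots}, neither $\beta^\vee$ nor $\gamma^\vee$ is a sum of two or more of the $\alpha_l^\vee$. Applying lemma \ref{roots}(ii) once more, $\alpha^\vee$ is not a sum of three or more of them. Therefore
$$\Mor^\circ_{\alpha^\vee}=H(e_i)\sqcup H(e_1+e_n).$$
The projection $\Xt\to P_1/B$ restricts on the cell to a homomorphism $\chi:U\to U_{a_1}\simeq\C$ which kills the other root subgroups. For a curve $f$ of type $m$, the rational function $\chi\circ f$ has degree $m_1$. It is thus constant for $f\in H(e_i)$ and of degree one for $f\in H(e_1+e_n)$.

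Let $Z$ be the closure of $H(e_1+e_n)$ in $\Mor^\circ_{\alpha^\vee}$. We first show that $Z$ meets $H(e_i)$. Translate everything by $w^{-1}$, put $o=B/B$, and let $u_\delta:\C\to U_\delta$ parametrise the root subgroups. The cell becomes $\prod_{\delta\in I(w)}U_{-\delta}\cdot o$, and $\chi$ becomes the coordinate of $U_{-\beta}$. The curve
$$c(t)=u_{-\alpha}(1/t)\,o=u_\alpha(t)s_\alpha o$$
has class $\alpha^\vee$ and $\chi\circ c=0$, so $c\in H(e_i)$. We claim that $c\in Z$. Let $\Phi'$ be the rank two root system formed by the roots in the plane of $\beta$ and $\gamma$.

\emph{First case: $\beta$ and $\gamma$ have different lengths.} In types $B_2$ and $G_2$, two roots of different lengths whose sum is a root form a base. Applied to the coroots, this shows that $\{\beta,\gamma\}$ is a base of $\Phi'$. All positive roots of $\Phi'$ therefore lie in $I(w)$. Let $G'$ be the connected semisimple subgroup with roots $\Phi'$. The big cell $Y\cap B^-o$ of the flag variety $Y=G'o$ lies in our cell. So $Y$ lies in our Schubert variety, and the two divisors $Y_1,Y_2$ complementary to the big cell lie in the boundary. The curve $c$ has degree one on each of them. A general $G'$-translate of $c$ meets the big cell and misses $Y_1\cap Y_2$, which has codimension two in $Y$. It has two boundary points, so its type is $e_1+e_n$. Hence $c\in Z$.

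\emph{Second case: $\beta$ and $\gamma$ have the same length.} Then $\langle\alpha,\beta^\vee\rangle=\langle\alpha,\gamma^\vee\rangle=1$, and $s_\alpha\beta=-\gamma$. Moreover $\beta$ has maximal length in $\Phi'$. Otherwise $\Phi'$ would be of type $G_2$ with $\beta^\vee,\gamma^\vee$ long, and
$$\alpha^\vee=\tfrac13(2\beta^\vee+\gamma^\vee)+\tfrac13(\beta^\vee+2\gamma^\vee)$$
would be a second expression of the excluded kind. For integers $p>q\geq1$ we have
$$|q\alpha-p\beta|^2=q^2|\alpha|^2+p(p-q)|\beta|^2>|\beta|^2.$$
So every root $q\alpha-p\beta$ with $p,q\geq1$ satisfies $q\geq p$. For $z\in\C$ and $t\neq0$, consider the point of the cell
$$c_z(t)=u_{-\beta}(z/t)\,u_{-\alpha}(1/t)\,o.$$
The group $U_{-\beta}$ fixes $s_\alpha o$, because $s_\alpha(-\beta)=\gamma>0$. Chevalley's commutator formula therefore gives, for some constants $C_{pq}$,
$$c_z(t)=\Big(\prod_{p,q\geq1}u_{q\alpha-p\beta}(C_{pq}z^pt^{q-p})\Big)u_\alpha(t)s_\alpha o.$$
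This is regular at $t=0$. We get a family of morphisms from $\pu$ with $c_0=c$ and $\chi\circ c_z=z/t$. For $z\neq0$ their type is $e_1+e_n$, which proves the claim.

Choose distinct points $t_0,t_1\in\C^*$. The function $f\mapsto\chi(f(t_0))-\chi(f(t_1))$ is regular on a neighbourhood of $c$ in $Z$. A rational function of degree one is injective, so this function vanishes exactly at the points of $H(e_i)$. By Krull's theorem and proposition \ref{smooth},
$$\dim(Z\cap H(e_i))\geq\dim Z-1=\dim H(e_i).$$
As $H(e_i)$ is irreducible, it is contained in $Z$.\fin

\begin{prop}\label{split}
Suppose that $\alpha_i$ is not essential, and choose a relation $\alpha_i^\vee=\alpha_k^\vee+\alpha_j^\vee$ with $j-k>0$ minimal. Every germ $g$ of contact $e_i$ has a deformation whose total contact is $e_k+e_j$ for small $z\neq0$.
\end{prop}

\dm We have $k<i<j$. Put $y=s_k\cdots s_j$, and keep the indices $k,\dots,j$ for this word. Its roots are the $s_{j+1}\cdots s_n(\alpha_l)$ for $k\leq l\leq j$. By minimality, $y$ satisfies the hypothesis of lemma \ref{extreme}.

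Write the lift of $g$ as $[p_1(t),\dots,p_n(t)]$ with holomorphic $p_l$. We have $p_l(t)\notin B$ for $l\neq i$. If $b=p_k\cdots p_j$, then $bB$ is a germ in $X(y)$ of contact $e_i$. Let $F=h\cdot bB$ be its completion in $X(y)$. By lemma \ref{extreme}, there is a holomorphic family of curves $F_z$ in $X(y)$ with $F_0=F$ and with type $e_k+e_j$ for $z\neq0$. Their boundary points tend to the unique boundary point of $F$. Hence $h^{-1}\cdot F_z$ is a deformation of $bB$ with total contact $e_k+e_j$.

Since $G\to G/B$ is locally trivial, we can write this deformation as $b_zB$, with $b_z(t)$ holomorphic and $b_0=b$. Put
$$g_z=p_1\cdots p_{k-1}\,b_z\,p_{j+1}\cdots p_nB.$$
This map takes values in $X(w)$. For fixed $z$, its lift to $\Xt$ is obtained locally by replacing the entries $p_k,\dots,p_j$ by those of the lift of $b_zB$, chosen with product $b_z$. So its total contact is $e_k+e_j$ for $z\neq0$.\fin

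\section{Curves on Schubert varieties}

The parabolic subgroup $P$ is again arbitrary.

\subsection{The dominant components}

\begin{prop}\label{local}
{\rm (i)} If $\alpha_i$ is essential, every deformation of a germ of contact $e_i$ has total contact $e_i$ for small $z$.

{\rm (ii)} If $\alpha_i$ is not essential, there is $\mu\in\N^n$ with $\sum_l\mu_l(1+\hgt(\alpha_l^\vee))>1+\hgt(\alpha_i^\vee)$ such that every germ of contact $e_i$ has a deformation with total contact $\mu$ for small $z\neq0$.
\end{prop}

\dm The resolution of $X(\hat w)$ maps to $\Xt$ by forgetting the last $N-n$ entries. So the contact of the projection of a germ in $X(\hat w)$ consists of the first $n$ coordinates of its contact. A germ $g$ in $X(w)$ of contact $e_i$ lifts to a germ $\hat g$ in $X(\hat w)$ of contact $e_i$: append the constant entries $s_{n+1},\dots,s_N$.

(i) The fibration $X(\hat w)\to X(w)$ is locally trivial, so a deformation of $g$ lifts to a deformation $\hat g_z$ of $\hat g$. Let $\hat m$ be its total contact. For the sections $\sigma_\lambda$ associated with $\hat w$, the number of zeros of $\sigma_\lambda\circ\hat g_z$ inside a small circle does not depend on small $z$. By (\ref{chev}), this gives $\sum_l\hat m_l\hat\alpha_l^\vee=\hat\alpha_i^\vee$. As $\hat\alpha_i$ is essential, lemma \ref{roots}(ii) forces $\hat m=e_i$.

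(ii) Apply proposition \ref{split} to $\hat g$, with a pair $k<i<j$ chosen independently of $g$, and project to $X(w)$. If $j\leq n$, we get $\mu=e_k+e_j$ with $\alpha_i^\vee=\alpha_k^\vee+\alpha_j^\vee$. If $j>n$, we get $\mu=e_k$, and $\alpha_k^\vee-\alpha_i^\vee$ is a positive coroot by (\ref{hat}). The inequality holds in both cases.\fin

\noindent\textsc{Proof of theorem \ref{main}.} The scheme $\Mor^\circ_d$ is the union of finitely many irreducible constructible sets $H(m)$. Its components are the maximal ones among their closures.

Suppose that $m_i>0$ for some $\alpha_i\notin E(w)$, and let $f\in H(m)$ be simple and based. Deform one of its germs of contact $e_i$ by proposition \ref{local}(ii), keep the other germs fixed, and apply lemma \ref{compl}. This exhibits $f$ as a limit of curves of type $m'=m-e_i+\mu$. The $U$-translates of such $f$ are dense in $H(m)$, so $H(m)$ lies in the closure of $H(m')$. The latter has larger dimension, so $H(m)$ does not give a component.

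Suppose now that $m$ is supported on essential roots, and that $H(m)$ lies in the closure of some $H(m')$. A simple curve $f\in H(m)$ is then the central member of a holomorphic family with $f_z\in H(m')$ for $z\neq0$. For small $z$, the boundary points of $f_z$ are close to those of $f$. Proposition \ref{local}(i) gives $m'=m$.

The dominant components are thus indexed by the vectors $m$ supported on essential roots, that is by $K_d(w)$ through $\kappa(\alpha_i)=m_i$. Their dimension and rationality follow from propositions \ref{smooth} and \ref{irred}, since an injective morphism of complex varieties is birational onto its image.

For the last assertions, recall that a general deformation of a free rational curve on a smooth variety misses any given closed subset of codimension at least two \cite[II.3.7]{Ko}. By normality, $\pi$ is an isomorphism over an open set $X_0\subset X(w)$ whose complement has codimension at least two. If $\alpha_i\in\Div(w)$, then $D_i\setminus\pi^{-1}(X_0)$ has codimension at least two in $\Xt$. So if $\kappa$ is supported on $\Div(w)$, a general $f\in H(m)$ lies over $X_0$. Near such a curve, $\Mor(\pu,X(w))$ is isomorphic to the smooth scheme $H(m)$.

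Conversely, suppose that a general element of $M(w,\kappa)$ lies in the smooth locus. It is free there, as in proposition \ref{smooth}. It therefore misses each $\pi(D_i)$ of codimension at least two, and $\kappa$ is supported on $\Div(w)$.\fin

\begin{rema}\rm
The labelling by $\kappa$ does not depend on the reduced word. If $g$ has contact $e_i$, then $w_P\alpha_i^\vee$ is the unique element of smallest height among the linear forms $\lambda\mapsto\mathrm{ord}(\sigma_\lambda\circ\hat g)$, where $\hat g$ runs over the germs in $X(\hat w)$ lifting $g$. This description does not involve the word.
\end{rema}

\subsection{Curves in Schubert subvarieties}

\noindent\textsc{Proof of theorem \ref{all} (i) and (ii).} (i) The general element of a component sends the generic point of $\pu$ into a well determined cell $\Omega(v)$. The component is then a dominant component of $\Mor_d(\pu,X(v))$, and theorem \ref{main} applies.

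(ii) The connected group $B\cup BsB$ moves $X(v)$ inside $X(sv)\subset X(w)$, and its general element sends $\Omega(v)$ into $\Omega(sv)$. So every curve in $X(v)$ meeting $\Omega(v)$ deforms out of $X(v)$.

In the minuscule case, every covering relation of the Bruhat order of $W^P$ has the form $v<sv$ with $s$ simple \cite[Theorem 3.10]{LMS}. This depends only on the pair $(W,W_P)$, so by passing to the dual root system it also holds in the cominuscule case. The first assertion then applies to every $v<w$.\fin

\begin{exem}\rm
Let $G/P$ be a Lagrangian Grassmannian. Take the simple roots $2\varepsilon_1$ and $\varepsilon_{a+1}-\varepsilon_a$, with $P$ associated with $2\varepsilon_1$. A Schubert variety of positive dimension is given by a strict partition $\lambda_1>\cdots>\lambda_r>0$, and $I(w)$ is the shifted diagram
$$\{\varepsilon_a+\varepsilon_b\ :\ a\leq r,\ a\leq b<a+\lambda_a\}.$$
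A diagonal box has coroot $\varepsilon_a$, of degree one. The other boxes have coroot $\varepsilon_a+\varepsilon_b$, of degree two. The coroots of $\Phi_P^-$ are the $\varepsilon_a-\varepsilon_b$ with $a<b$.

The only essential diagonal box is therefore $(r,r)$. Consider an off-diagonal box which is not a corner. If a neighbour to its right or below it is off-diagonal, the two coroots differ by a coroot of $\Phi_P^-$. Otherwise its coroot is the sum of two diagonal coroots. So it is not essential, while the corners are essential by lemma \ref{div}.

If there are $c$ off-diagonal corners, then $\Mor_d(\pu,X(w))$ has exactly
$$\binom{\lfloor d/2\rfloor+c}{c}$$
irreducible components. When $\lambda_r\geq2$, the box $(r,r)$ is not a corner, and all curves of a component with $\kappa(2\varepsilon_r)>0$ meet the singular locus. The quadratic cone is the case $\lambda=(2)$.
\end{exem}

\subsection{Curves in a Schubert divisor}

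\noindent\textsc{Proof of theorem \ref{all} (iii).} Write $v=ws_\gamma$. Let $X'\subset X(w)$ be the open union of the cells of codimension at most two. It is rationally smooth, because Kazhdan-Lusztig polynomials equal $1$ when the lengths differ by at most two \cite{KL}. By Peterson's theorem \cite{CK}, rationally smooth points of simply laced Schubert varieties are smooth. Thus $X'$ is smooth. By normality, $X(v)\cap X'$ is a smooth divisor in it.

The class group of $X(v)$ is free on its Schubert divisors. So the normal bundle $\mathcal{N}$ of $X(v)\cap X'$ has a unique expression
$$\mathcal{N}=\sum_{\beta\in E(v)}\nu(\beta)\,X(vs_\beta).$$
We claim that
\begin{equation}\label{nu}
\nu(\beta)=\begin{cases}-1&\text{if }\beta\notin I(w),\\ 0&\text{if }\beta\in E(w),\\ 1&\text{if }\beta\in I(w)\setminus E(w).\end{cases}
\end{equation}

To prove this we may pull back to $G/B$, by (\ref{hat}), and so assume $P=B$. The Bruhat interval $[vs_\beta,w]$ has length two. It therefore has exactly two middle elements, $v$ and $ws_{\eta(\beta)}$, with $\eta(\beta)\in E(w)$. By (\ref{chev}) we have $L_\lambda=\sum_{\delta\in E(w)}\langle\lambda,\delta^\vee\rangle X(ws_\delta)$ on $X'$. Restrict this equality to $X(v)$ and compare with the same formula for $v$. As intersections of Schubert varieties are reduced, we get
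$$\sum_\beta\langle\lambda,\beta^\vee\rangle X(vs_\beta)=\langle\lambda,\gamma^\vee\rangle\mathcal{N}+\sum_\beta\langle\lambda,\eta(\beta)^\vee\rangle X(vs_\beta).$$
Hence $\beta^\vee=\eta(\beta)^\vee+\nu(\beta)\gamma^\vee$. Since $\eta(\beta)\neq\gamma$ and $G$ is simply laced, $\nu(\beta)$ is $1$, $0$ or $-1$. If it is $1$, then $\beta\in I(w)\setminus E(w)$. If it is $0$, then $\beta\in E(w)$. If it is $-1$, then $\beta\notin I(w)$, because $\eta(\beta)$ is essential. This proves (\ref{nu}).

Return to arbitrary $P$. By the proof of theorem \ref{main}, a general $f\in M(v,\kappa)$ is a free curve in $X(v)\cap X'$, of degree $\kappa(\beta)$ on $X(vs_\beta)$. Put $e=\deg f^*\mathcal{N}=\sum\kappa(\beta)\nu(\beta)$.

If $e<0$, all curves near $f$ have negative degree on the divisor $X(v)$ and so lie in it. Then $M(v,\kappa)$ is a component. If $e\geq0$, every component of $\Mor(\pu,X')$ through $f$ has dimension at least
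$$h^0(f^*T_{X'})-h^1(f^*T_{X'})=\dim M(v,\kappa)+e+1$$
by \cite[II.1.2]{Ko}, and $M(v,\kappa)$ is not a component.\fin

\subsection{Higher codimension}

We end by showing what the remaining question involves. The $r$-Kronecker quiver has two vertices and $r$ arrows from the first to the second. It is wild for $r\geq3$.

\begin{prop}\label{kron}
Let $r\geq2$, $0<a'<a$ and $0<c'<c$. There exist Schubert varieties $X(v)\subset X(w)$ in a flag variety of type $A$, and a function $\kappa$, for which the following are equivalent:

{\rm (i)} $M(v,\kappa)$ is a component of $\Mor(\pu,X(w))$;

{\rm (ii)} for a general pair of representations of the $r$-Kronecker quiver, of dimensions $(a',a)$ and $(c',c)$, there is no nonzero morphism from the first to the second.
\end{prop}

\dm Fix $l>(r-1)c'$ and consider on $\pu$ the bundles
$$\mathcal{A}'=\oo(-l-r+1)^{a'},\quad\mathcal{A}=\oo(-l)^a,\quad\mathcal{C}'=\oo(-l-r+1)^{c'},\quad\mathcal{C}=\oo(-l)^c.$$
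A pair of representations is a pair of maps $\mathcal{A}'\to\mathcal{A}$ and $\mathcal{C}'\to\mathcal{C}$. For a general pair these are inclusions of subbundles. Morphisms of representations are then the maps $\mathcal{A}\to\mathcal{C}$ sending $\mathcal{A}'$ into $\mathcal{C}'$. The summands of $\mathcal{C}/\mathcal{C}'$ have degree at least $-l$, hence at most $-l+(r-1)c'<0$.

Let $F_1,F_2,F_3$ be vector spaces of large dimension. Let $Y$ be the variety of subspaces $A'\subset A\subset F_1$ and $C\subset F_2\oplus F_3$, of dimensions $a',a,c$, such that $C'=C\cap F_2$ has dimension $c'$. Let $X\to Y$ be the vector bundle of linear maps $\varphi:A\to C$ with $\varphi(A')\subset C'$. Send a point of $X$ to the flag
$$V_1=\mathrm{graph}(\varphi|_{A'})\ \subset\ V_2=\mathrm{graph}(\varphi)\ \subset\ V_3=F_1\oplus C.$$
This identifies $X$ with the open subset $V_2\cap(F_2\oplus F_3)=0$ of the irreducible variety of flags satisfying
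$$F_1\subset V_3,\qquad V_1\subset F_1\oplus F_2,\qquad\dim V_3\cap(F_1\oplus F_2)=\dim F_1+c'.$$
That variety is stable under the stabiliser $Q$ of $F_1\subset F_1\oplus F_2$. So $X$ is open in a Schubert variety $X(w)$. The zero section $Y$ is a $Q$-orbit; let $X(v)$ be its closure.

Let $\mathcal{U}$ be the set of morphisms $\pu\to Y$ along which $A',A,C',C$ are isomorphic to the four bundles above. It is open in $\Mor(\pu,X(v))$, because these bundles are rigid. Its elements are obtained by choosing subbundle inclusions $\mathcal{A}'\subset\mathcal{A}$ and $\mathcal{C}'\subset\mathcal{C}$, and then maps
$$\mathcal{A}\to F_1\otimes\oo,\qquad\mathcal{C}\to F_2\otimes\oo,\qquad\mathcal{C}/\mathcal{C}'\to F_3\otimes\oo$$
which are injective on the fibres of $\mathcal{A}$, $\mathcal{C}'$ and $\mathcal{C}/\mathcal{C}'$ respectively. By negativity, these choices form an open subset of a vector bundle over the space of pairs of inclusions, and this subset meets every fibre. So $\mathcal{U}$ is irreducible, and its general element gives a general pair of representations. As $\mathcal{U}$ is $Q$-stable, its closure is a dominant component $M(v,\kappa)$ for $X(v)$.

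The curves in $X$ lying over $f\in\mathcal{U}$ are the morphisms between the two associated representations. If (ii) holds, semicontinuity shows that a dense open subset of $\mathcal{U}$ is open in $\Mor(\pu,X(w))$, which gives (i). Otherwise every $f\in\mathcal{U}$ has a nonzero morphism $\varphi$. It is then the limit as $z\to0$ of the curves $(f,z\varphi)$, which are not contained in $X(v)$, and (i) fails.\fin

\begin{thebibliography}{LMS}
\small
\bibitem[BB]{BB} \textit{A. Bia{\l}ynicki-Birula}: Some theorems on actions of algebraic groups. Ann. of Math. 98 (1973).
\bibitem[BKa]{BKa} \textit{M. Brion and S. S. Kannan}: Minimal rational curves on generalized Bott-Samelson varieties. Compositio Math. 157 (2021).
\bibitem[BKu]{BKu} \textit{M. Brion and S. Kumar}: Frobenius splitting methods in geometry and representation theory. Birkh\"auser (2005).
\bibitem[CK]{CK} \textit{J. B. Carrell and J. Kuttler}: Smooth points of $T$-stable varieties in $G/B$ and the Peterson map. Invent. Math. 151 (2003).
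\bibitem[De]{De} \textit{M. Demazure}: D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees. Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem[En]{En} \textit{H. Enomoto}: Bruhat inversions in Weyl groups and torsion-free classes over preprojective algebras. arXiv:2002.09205.
\bibitem[FM]{FM} \textit{M. Finkelberg and I. Mirkovi\'c}: Semi-infinite flags I. Case of global curve $\pu$. Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem[Ka]{Ka} \textit{J. Kamnitzer}: Mirkovi\'c-Vilonen cycles and polytopes. Ann. of Math. 171 (2010).
\bibitem[KL]{KL} \textit{D. Kazhdan and G. Lusztig}: Representations of Coxeter groups and Hecke algebras. Invent. Math. 53 (1979).
\bibitem[KP]{KP} \textit{B. Kim and R. Pandharipande}: The connectedness of the moduli space of maps to homogeneous spaces. Symplectic geometry and mirror symmetry, World Scientific (2001).
\bibitem[Ko]{Ko} \textit{J. Koll\'ar}: Rational curves on algebraic varieties. Springer (1996).
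\bibitem[LMS]{LMS} \textit{V. Lakshmibai, C. Musili and C. S. Seshadri}: Geometry of $G/P$. III. Proc. Indian Acad. Sci. Sect. A 88 (1979).
\bibitem[LRY]{LRY} \textit{C. Li, K. Rietsch and M. Yang}: An anticanonical perspective on $G/P$ Schubert varieties. arXiv:2506.18388.
\bibitem[Ma]{Ma} \textit{A. Mattuck}: The field of multisymmetric functions. Proc. Amer. Math. Soc. 19 (1968).
\bibitem[P1]{P1} \textit{N. Perrin}: Courbes rationnelles sur les vari\'et\'es homog\`enes. Ann. Inst. Fourier 52 (2002).
\bibitem[P2]{P2} \textit{N. Perrin}: Rational curves on minuscule Schubert varieties. arXiv:math/0407123.
\bibitem[P3]{P3} \textit{N. Perrin}: Rational curves on homogeneous cones. arXiv:math/0407124.
\bibitem[Sc]{Sc} \textit{A. Schofield}: General representations of quivers. Proc. London Math. Soc. 65 (1992).
\bibitem[Th]{Th} \textit{J. F. Thomsen}: Irreducibility of $\overline{M}_{0,n}(G/P,\beta)$. Internat. J. Math. 9 (1998).
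\end{thebibliography}

\end{document}
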